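\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\dR}{\mathbf{d}}
\newcommand{\En}{\mathsf{E}}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\supp}{supp}

\title[Spectral synthesis at and beyond the critical exponent]{Spectral synthesis at and beyond the critical exponent of the Fourier ratio}
\author{Claude}
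\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10; Secondary 28A78, 11B30}
\keywords{spectral synthesis, Fourier ratio, Hausdorff measure, additive energy}

\begin{document}

\begin{abstract}
Deodhar and Iosevich proved that if a nonzero measure on $\R^n$ has support covered by $O(r^{-\alpha})$ balls of radius $r$ and Fourier ratio decaying with exponent $\kappa$, then its Fourier transform is not in $L^p$ for
$$p<p_c=\frac{2(n-2\kappa)}{\alpha-2\kappa}.$$
We extend this to tempered distributions and replace the covering condition by Hausdorff dimension. At $p=p_c$ we prove two integral tests. The test for Hausdorff measure is sharp for every $0<\kappa<\frac\alpha2$, and the test for the covering condition is sharp whenever $[2\kappa,\alpha)$ contains an integer. For every $0<\kappa<\frac\alpha2$, the original theorem is false at $p_c$. Finally, the exponent itself improves on regular sets: for positive measures on a set of Assouad dimension less than $\lceil2\kappa\rceil$, the excluded range extends to $p_c+\varepsilon$, provided that $p_c\geq8$.
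\end{abstract}

\maketitle

\section{Introduction}

What becomes of a uniqueness theorem for the Fourier transform at its critical exponent? No nonzero distribution on the unit sphere in $\R^3$ has its transform in $L^3$, although the transform of surface measure lies in $L^p$ for every $p>3$. Yet some compact set of zero two-dimensional Hausdorff measure carries a probability measure whose transform is in $L^3$. At the critical exponent, it matters how the size of the support is measured.

The general picture is as follows. A nonzero distribution supported on a set of Hausdorff dimension $\alpha$ in $\R^n$ has no transform in $L^p$ for $p<\frac{2n}\alpha$, by capacity arguments due to Beurling \cite{Be51} and Kahane \cite{Ka84}. Agranovsky and Narayanan \cite{AN04} reached the endpoint for $C^1$ submanifolds. The argument of Senthil Raani \cite{SR14} reaches it under the covering condition
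\begin{equation}\label{eq:cover}
N(E,r)\leq Cr^{-\alpha}\text{ for }0<r<1,
\end{equation}
where $N(E,r)$ is the least number of balls of radius $r$ that cover $E$. Dobronravov \cite{Do24} showed that $\mathcal H^\alpha(E)=0$ is not enough, which gives the example above, and he treated Lorentz spaces in \cite{Do26}. For subsets of finite-type manifolds, Cao and Pham \cite{CP26} recently obtained larger ranges in terms of Hausdorff dimension.

Deodhar and Iosevich \cite{DI26} brought in a second parameter, the decay exponent $\kappa$ of the Fourier ratio. For compactly supported measures satisfying \eqref{eq:cover}, they raised the threshold from $\frac{2n}{\alpha}$ to
$$p_c=p_c(\alpha,\kappa)=\frac{2(n-2\kappa)}{\alpha-2\kappa}.$$
They excluded $p=p_c$ when the ratio is $O(R^{-\kappa})$, and they constructed measures with transform in $L^p$ for all $p>p_c$. Here we remove the covering hypothesis, examine the endpoint, and show that a regular support can force a threshold strictly larger than $p_c$.

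\subsection{The Fourier ratio}

We write $\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}d\nu(x)$. Let $\psi\in C_c^\infty(B(0,1))$ be a radial probability density, and let $\psi_r=r^{-n}\psi(r^{-1}\cdot)$. Note that $|\widehat\psi|\leq1$, and that $|\widehat\psi(\xi)|\geq\frac12$ for $|\xi|\leq\frac16$. If $u\neq0$ is a tempered distribution with $\widehat u\in L^p(\R^n)$ for some $2\leq p\leq\infty$, put
$$F_R(\xi)=\widehat u(\xi)\widehat\psi(R^{-1}\xi)\quad\text{and}\quad
\FR_R(u)=R^{-\frac n2}\frac{\|F_R\|_1}{\|F_R\|_2}.$$
Since $\widehat\psi$ is a real analytic Schwartz function, both norms are finite, positive and continuous in $R$. Let $\underline\kappa(u)$ and $\overline\kappa(u)$ be the lower and upper limits of $-\log\FR_R(u)/\log R$ as $R\to\infty$. For $u=f\mu$ this is the ratio used in \cite{DI26}, and the exponent used there is $\underline\kappa$.

Throughout, $0<\alpha<n$ and $\kappa<\frac\alpha2$, so that $2<p_c<\infty$. The notation $A\lesssim B$ means $A\leq CB$ with $C$ independent of the scale. We write $\dim_{\mathcal H}$ and $\dim_{\mathcal P}$ for Hausdorff and packing dimension.

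\subsection{Two integral tests and their sharpness}

\begin{theorem}\label{thm:tests}
Let $u$ be a nonzero tempered distribution with $\widehat u\in L^{p_c}(\R^n)$, and put $W(R)=R^\kappa\FR_R(u)$.
\begin{enumerate}
\item[(a)] If $\supp u$ has $\sigma$-finite $\mathcal H^\alpha$ measure, then
$$\int_1^\infty W(R)^2\frac{dR}R=\infty.$$
\item[(b)] If $\supp u$ is a countable union of sets satisfying \eqref{eq:cover}, as happens when it has $\sigma$-finite $\alpha$-dimensional packing measure, then $W(R)\to\infty$ and
$$\int_1^\infty W(R)^{2-p_c}\frac{dR}R<\infty.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dim}
Let $u$ be a nonzero tempered distribution with $\widehat u\in L^p(\R^n)$, where $2\leq p<\infty$. Then $p\geq p_c(\alpha,\kappa)$ if either
$$\dim_{\mathcal H}\supp u\leq\alpha\text{ and }\underline\kappa(u)\geq\kappa,\qquad\text{or}\qquad
\dim_{\mathcal P}\supp u\leq\alpha\text{ and }\overline\kappa(u)\geq\kappa.$$
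\end{corollary}

Each alternative contains the strict range of \cite[Theorem~1.2]{DI26}, and letting $\kappa\to\frac\alpha2$ gives the case in which no finite $p$ is possible. At the endpoint, part (b) weakens the hypothesis $\FR_R\lesssim R^{-\kappa}$ of \cite[Proposition~1.3]{DI26} to, for example, $\FR_R\lesssim R^{-\kappa}(\log2R)^{1/(p_c-2)}$.

To state the converses, call $w:[1,\infty)\to(0,\infty)$ a \emph{weight} if it is monotone and $w(2R)/w(R)\to1$.

\begin{theorem}\label{thm:Hsharp}
Let $0<\kappa<\frac\alpha2$, and let $w$ be a weight with $\int_1^\infty w^2\frac{dR}R=\infty$. There is a compactly supported probability measure $\mu$ with
$$\mathcal H^\alpha(\supp\mu)=0,\qquad\widehat\mu\in L^{p_c}(\R^n),\qquad\FR_R(\mu)\lesssim R^{-\kappa}w(R).$$
\end{theorem}

\begin{theorem}\label{thm:Psharp}
Let $0<\kappa<\frac\alpha2$. Suppose that either
\begin{enumerate}
\item[(a)] $[2\kappa,\alpha)$ contains an integer and $w$ is a weight with $\int_1^\infty w^{2-p_c}\frac{dR}R<\infty$, or
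\item[(b)] $w(R)=\exp(C\sqrt{\log R})$, where $C=C(n,\alpha,\kappa)$ is sufficiently large.
\end{enumerate}
There is a probability measure $\mu$ whose support satisfies \eqref{eq:cover}, with $\widehat\mu\in L^{p_c}(\R^n)$ and $\FR_R(\mu)\lesssim R^{-\kappa}w(R)$.
\end{theorem}

By Corollary~\ref{cor:dim}, the measures in Theorem~\ref{thm:Psharp} have $\dim_{\mathcal H}\supp\mu=\alpha$ and $\underline\kappa(\mu)=\overline\kappa(\mu)=\kappa$. Thus the endpoint, which \cite[Theorem~1.2]{DI26} includes when $\kappa=0$, cannot be included for any $\kappa>0$.

\subsection{A larger range on regular sets}

The integer in Theorem~\ref{thm:Psharp}(a) reflects a real obstruction. Recall that the Assouad dimension $\dim_AE$ is the infimum of the $\beta$ for which $N(E\cap B(x,r'),r)\lesssim(r'/r)^\beta$ uniformly in $x$ and $0<r\leq r'$. An Ahlfors--David regular set of dimension $\alpha$ has Assouad dimension $\alpha$.

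\begin{theorem}\label{thm:regular}
Let $0<\kappa<\frac\alpha2$ and $p_c\geq8$. Let $\mu\neq0$ be a finite positive measure supported on a compact set $E$ that satisfies \eqref{eq:cover}.
\begin{enumerate}
\item[(a)] If $\dim_AE<\lceil2\kappa\rceil$ and $\overline\kappa(\mu)\geq\kappa$, then $\widehat\mu\notin L^p(\R^n)$ for
$$1\leq p\leq p_c+\varepsilon,$$
where $\varepsilon>0$ depends only on $E$, $\alpha$ and $\kappa$.
\item[(b)] If $\alpha<\lceil2\kappa\rceil$ and $\widehat\mu\in L^{p_c}(\R^n)$, then for some $c>0$ and all large $R$,
$$\sup_{1\leq\rho\leq R}\rho^\kappa\FR_\rho(\mu)\geq\exp\big(c(\log R)^{\frac17}\big).$$
\end{enumerate}
\end{theorem}

The condition $p_c\geq8$ says that $6\kappa\geq4\alpha-n$. For instance, part (a) applies to every $0<\kappa<\frac\alpha2$ on every Ahlfors--David regular set of dimension $\alpha<1$ with $\alpha\leq\frac n4$. The sharp examples in \cite{DI26} contain arbitrarily long arithmetic progressions, and part (a) shows that in this range no Ahlfors--David regular example can replace them.

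\section{Proof of the integral tests}

From now on we write $p=p_c$, except in the proof of Corollary~\ref{cor:dim}, and put $D=n-2\kappa$ and $\theta=1-\frac2p$. Then
\begin{equation}\label{eq:param}
D\theta=n-\alpha,\qquad\frac{2D}p=\alpha-2\kappa,\qquad\|F_R\|_1=W(R)R^{\frac D2}\|F_R\|_2.
\end{equation}
The proof in \cite{DI26} compares an upper and a lower bound for $\|F_R\|_2$ at one scale. We put the upper bound in a form that can be integrated over all scales. The lower bound is a local version of \cite[Lemma~2.1]{DI26}.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:tests}(b), $\|F_R\|_2^2\gtrsim R^{n-\alpha}$ for $R\geq1$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cover} passes to closures. By Baire's theorem there is an open ball $B$ such that $B\cap\supp u$ is nonempty and satisfies \eqref{eq:cover}. Take $\varphi\in C_c^\infty(B)$ with $\langle u,\varphi\rangle\neq0$. For large $R$, the function $\varphi\cdot(u*\psi_{1/R})$ is supported on a set of measure $O(R^{\alpha-n})$, and its integral tends to $\langle u,\varphi\rangle$. The Cauchy--Schwarz inequality and Plancherel's theorem give the claim for large $R$, and continuity gives the rest.
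\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Let $\Phi(t)=\int_{|\widehat u|>t}|\widehat u|^2$. This function is nonincreasing, and
\begin{equation}\label{eq:layer}
\int_0^\infty t^{p-3}\Phi(t)dt=\frac{\|\widehat u\|_p^p}{p-2}<\infty.
\end{equation}
Splitting according to whether $|\widehat u|>t$ gives $\|F_R\|_2^2\leq\Phi(t)+t\|F_R\|_1$. By \eqref{eq:param} and the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:key}
\|F_R\|_2^2\leq2\Phi(t)+t^2W(R)^2R^D\quad\text{for all }t>0.
\end{equation}

For (a), take $t=R^{-D/p}$, so that \eqref{eq:key} becomes
$$R^{\alpha-n}\|F_R\|_2^2\leq2t^{p-2}\Phi(t)+W(R)^2.$$
Suppose that $\int_1^\infty W^2\frac{dR}R<\infty$. Then \eqref{eq:layer} gives
$$\int|\widehat u(\xi)|^2(1+|\xi|)^{\alpha-n}d\xi\lesssim\int_1^\infty R^{\alpha-n}\|F_R\|_2^2\frac{dR}R<\infty,$$
so $u$ lies in the Sobolev space $H^{-s}$ with $s=\frac{n-\alpha}2$. A compact set $K$ of $\sigma$-finite $\mathcal H^{n-2s}$ measure has zero $H^s$ capacity. Equivalently, there are Schwartz functions $\chi_j$, each equal to one near $K$, with $\|\chi_j\|_{H^s}\to0$; see \cite[Theorem~5.1.9 and Corollary~3.3.4]{AH96}. Given $\varphi\in C_c^\infty$, apply this to $K=\supp u\cap\supp\varphi$. We get $\langle u,\varphi\rangle=\langle u,\varphi\chi_j\rangle\to0$. Hence $u=0$, a contradiction.

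For (b), choose $c>0$ with $\|F_R\|_2^2\geq3cR^{n-\alpha}$, and let $t_R=c^{1/2}R^{-D/p}W(R)^{-1}$. By \eqref{eq:key}, $\Phi(t)\geq cR^{n-\alpha}$ for $t=t_R$, and hence for all $t\leq t_R$. Therefore
$$W(R)^{2-p}\lesssim R^{n-\alpha}t_R^{p-2}\lesssim R^{n-\alpha}\int_{\{\Phi(t)\geq cR^{n-\alpha}\}}t^{p-3}dt.$$
The right side tends to zero by \eqref{eq:layer} and dominated convergence. By Fubini's theorem, its integral against $\frac{dR}R$ is at most a constant times \eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The support is Lebesgue null, so $p>2$. If $p<p_c(\alpha,\kappa)$, there are $\alpha'\in(\alpha,n)$ and $\kappa'<\kappa$ with $p_c(\alpha',\kappa')=p$. In the first alternative, $\mathcal H^{\alpha'}(\supp u)=0$ and $R^{\kappa'}\FR_R(u)$ decays like a power of $R$, contrary to part (a). In the second, the support has zero $\alpha'$-dimensional packing measure and $R^{\kappa'}\FR_R(u)\to0$ along a sequence, contrary to part (b).
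\end{proof}

\section{Construction of the endpoint examples}

We use two standard facts. First, if $Z_l$ are independent mean zero random variables with $|Z_l|\leq c_l$, then
\begin{equation}\label{eq:moment}
\E\Big|\sum Z_l\Big|^q\lesssim_q\Big(\sum c_l^2\Big)^{\frac q2}\quad\text{for }1\leq q<\infty.
\end{equation}
Second, let $\sigma$ be a finite positive measure on $\R^n$ or $\T^n$, let $\phi$ be a probability density supported in a ball of radius $O(r)$, and let $I$ run over a grid of cubes of side comparable to $r\leq1$. Then
\begin{equation}\label{eq:cubes}
\|\sigma*\psi_r\|_2^2\lesssim r^{-n}\sum_I\sigma(I)^2\lesssim\|\sigma*\phi\|_2^2.
\end{equation}
The first inequality follows from $\psi_r\lesssim r^{-n}$, and the second from the Cauchy--Schwarz inequality on enlarged cubes. We also note that a weight satisfies $L^{-\varepsilon}\lesssim_\varepsilon w(LR)/w(R)\lesssim_\varepsilon L^\varepsilon$ for $L,R\geq1$.

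\subsection{Proof of Theorem~\ref{thm:Hsharp}}

As in \cite{Do24}, we spread the mass over random sets living at many different scales. To control the ratio, we make each of these sets periodic.

We may assume that $w\leq1$. Put $V(R)=R^Dw(R)^2$. For a measure $\sigma$ on $\T^n$, let
$$a_R(\sigma)=\sum_{k\neq0}|\widehat\sigma(k)|\Big(1+\frac{|k|}R\Big)^{-n-1}\quad\text{and}\quad b_R(\sigma)=\|\sigma*\psi_{1/R}\|_{L^2(\T^n)}.$$
If $\sigma\geq0$, then \eqref{eq:cubes} gives $\sum_{|k|\leq LR}|\widehat\sigma(k)|^2\lesssim b_{6LR}(\sigma)^2\lesssim L^nb_R(\sigma)^2$ for $L\geq1$. If $\sigma$ is also $Q^{-1}\Z^n$-periodic, only $O((LR/Q)^n)$ nonzero frequencies occur in this sum. Applying the Cauchy--Schwarz inequality and summing over dyadic $L$, we obtain
\begin{equation}\label{eq:periodic}
a_R(\sigma)\lesssim(R/Q)^{\frac n2}b_R(\sigma).
\end{equation}

\begin{lemma}\label{lem:block}
Let $\varepsilon>0$ and let $Q$ be a power of two. There is a smooth $Q^{-1}\Z^n$-periodic probability density $G$ on $\T^n$ such that
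$$\|\widehat{G-1}\|_{\ell^p}\lesssim\varepsilon,\qquad\mathcal H^\alpha_\infty(\supp G)\lesssim\varepsilon,\qquad a_R(G)\lesssim\varepsilon V(R)^{\frac12}b_R(G)\text{ for }R\geq1.$$
Here $\mathcal H^\alpha_\infty$ is Hausdorff content, and the constants are independent of $\varepsilon$, $Q$ and $R$.
\end{lemma}

\begin{proof}
Let $v_j=w(2^j)^2$, so that $\sum v_j=\infty$. Fix a large number $S_0=S_0(\varepsilon)$. Then choose a finite set $J$ of very large integers for which $S=\sum_Jv_j$ lies in $[S_0,S_0+1]$. Put
$$\eta=(\varepsilon^3S)^{-\frac12},\qquad m_j=\frac{v_j}S,\qquad\lambda_j=\eta2^{-jD/p},\qquad N_j=\lceil m_j^2\lambda_j^{-2}\rceil.$$
Let $T_j$ be a power of two with $T_j^n$ comparable to $\varepsilon^2V(2^j)$, and let $Q_j=2^j/T_j$. Since $0<D<n$, taking $\min J$ large ensures that $T_j\geq1$, $Q_j\geq Q$ and $m_j\geq\lambda_j$ on $J$.

For each $j\in J$, choose $N_j$ uniform random points of $\T^n$, all independently. Let $\sigma_j$ be their empirical measure averaged over translations by $Q_j^{-1}\Z^n$. Put $G_j=\sigma_j*\psi_{2^{-j}}$ and $G=\sum m_jG_j$. By \eqref{eq:param},
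$$\mathcal H^\alpha_\infty(\supp G)\lesssim\sum_JN_jQ_j^n2^{-j\alpha}\lesssim\sum_J\frac{m_j^2}{\eta^2\varepsilon^2v_j}=\varepsilon.$$

Let $g_j(k)=\mathbf 1_{Q_j\Z^n}(k)|\widehat\psi(2^{-j}k)|^2\leq1$. For $k\neq0$, \eqref{eq:moment} and the geometric decay of $\lambda_j$ give
$$\E|\widehat G(k)|^p\lesssim\Big(\sum_j\lambda_j^2g_j(k)\Big)^{\frac p2}\leq\frac p2\sum_j\lambda_j^2g_j(k)\Big(\sum_{i\geq j}\lambda_i^2\Big)^{\frac p2-1}\lesssim\sum_j\lambda_j^pg_j(k).$$
The sum over $k$ is $O(\sum\lambda_j^pT_j^n)=O(\eta^p\varepsilon^2S)$. This is at most $\varepsilon^p$ if $S_0$ is large, because $p>2$. Fix an outcome for which the first assertion holds.

The last assertion holds for every outcome. If $2^j\leq R$, then \eqref{eq:periodic}, \eqref{eq:cubes} and positivity give
$$m_ja_R(G_j)\lesssim m_ja_{2^j}(\sigma_j)\lesssim m_jT_j^{\frac n2}b_{2^j}(\sigma_j)\lesssim m_jT_j^{\frac n2}b_R(G_j)\leq T_j^{\frac n2}b_R(G),$$
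and the sum of these $T_j^{n/2}$ is $O(\varepsilon V(R)^{1/2})$. If $2^j>R$, then $(R/Q_j)^n\lesssim\varepsilon^2V(R)$. The sum of the corresponding terms $m_jG_j$ is therefore handled by one application of \eqref{eq:periodic}, with the smallest of these $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hsharp}]
Starting from $f_0=1$, we define $f_{s+1}=f_sG$, with $G$ from Lemma~\ref{lem:block}, so that
\begin{equation}\label{eq:induct}
\|\widehat f_{s+1}-\widehat f_s\|_{\ell^p}\leq2^{-s-2}\quad\text{and}\quad a_R(f_s)\leq(1-2^{-s-1})V(R)^{\frac12}b_R(f_s)\text{ for }R\geq1.
\end{equation}
The first condition holds for small $\varepsilon$ by Young's inequality, and it keeps $b_R(f_s)\geq\int f_s\geq\frac12$ at every stage. For the second, take $Q$ so large that the average of the translates of $f_s$ by $Q^{-1}\Z^n$ is at least $\frac14$ everywhere. Averaging the translates of $f_sG$ shows that $b_R(G)\leq4b_R(f_{s+1})$. Since $\widehat f_s$ decays rapidly,
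$$a_R(f_{s+1})\leq a_R(f_s)+C_sa_R(G)\leq a_R(f_s)+C_s'\varepsilon V(R)^{\frac12}b_R(f_{s+1}).$$
There is $R_s$, independent of $\varepsilon$, such that $a_R(f_s)\leq\|\widehat f_s\|_{\ell^1}\leq\frac12V(R)^{1/2}b_R(f_{s+1})$ for $R\geq R_s$. For $R\leq R_s$, we have $b_R(f_{s+1})\to b_R(f_s)$ uniformly as $\varepsilon\to0$. A small $\varepsilon$ therefore gives \eqref{eq:induct} at the next stage.

The $f_s$ converge weakly to a nonzero positive measure $\sigma$ with $\widehat\sigma\in\ell^p$ and $a_R(\sigma)\leq V(R)^{1/2}b_R(\sigma)$. Its support lies in that of every factor $G$, so it is $\mathcal H^\alpha$-null if we let $\varepsilon\to0$ along the construction.

Extend $\sigma$ periodically and put $\mu=\chi\sigma$, where $0\leq\chi\in C_c^\infty(\R^n)$ has integer translates summing to one. From $\widehat\mu(\xi)=\sum\widehat\sigma(k)\widehat\chi(\xi-k)$ we get $\widehat\mu\in L^p$ and $\|F_R\|_1\lesssim1+a_R(\sigma)$. The periodization of $\mu*\psi_{1/R}$ is $\sigma*\psi_{1/R}$, so $\|F_R\|_2\gtrsim b_R(\sigma)\geq\frac12$. Hence $\FR_R(\mu)\lesssim R^{-n/2}V(R)^{1/2}=R^{-\kappa}w(R)$, and it remains only to normalize $\mu$.
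\end{proof}

\subsection{The structured factors}\label{sec:digits}

The examples in \cite{DI26} convolve an arithmetic measure with a Salem measure. We keep this division of labor, but we resample the random factor at every scale.

A \emph{digit} is a pair $(l,i)$ with coordinate $l\in\{1,\ldots,n\}$ and level $i\geq1$. Let $\mathcal D_j$ be the set of digits of level at most $j$. Let $X_{l,i}$ be independent, each a sum of two independent fair bits. For a set $P$ of digits, let $\tau_P$ be the law of $\sum_{(l,i)\in P}X_{l,i}2^{-i}\mathbf e_l$, and let $\pi_P$ be the corresponding law for the complement of $P$. Then
$$|\widehat\pi_P(\xi)|=\prod_{(l,i)\notin P}\cos^2(\pi2^{-i}\xi_l).$$
The product over $\mathcal D_j\setminus P$ alone is the squared modulus of the transform of the uniform measure on $2^{|\mathcal D_j\setminus P|}$ points of $2^{-j}\Z^n$. Parseval's identity gives
\begin{equation}\label{eq:piL1}
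\int_{[-2^j,2^j]^n}|\widehat\pi_P|\leq2^{n+|P\cap\mathcal D_j|}.
\end{equation}
Let $r(P)$ be the number of maximal runs of consecutive levels in $P$, summed over the coordinates. A run of $\ell$ digits produces fewer than $2^{\ell+1}$ values, so
\begin{equation}\label{eq:picover}
N(\supp\pi_P,2^{-j})\lesssim2^{r(P)+nj-|P|}\quad\text{if }P\subset\mathcal D_j.
\end{equation}

In each case of Theorem~\ref{thm:Psharp} we now choose increasing sets $P_j\subset\mathcal D_j$. We write
$$r_j=r(P_j),\qquad s_j=|P_j|-Dj,\qquad c_j=2^{(r_j-\theta s_j)/2}.$$

In case (a), $w$ is nondecreasing and we may assume that $w\geq1$. Let $m=\lceil2\kappa\rceil$ and $\gamma=m-2\kappa$. Then $1\leq m<\alpha$, so $0\leq\gamma<\min\{1,\frac{2D}p\}$. Let $P_j$ consist of all levels up to $j$ in the first $n-m$ coordinates, and all levels up to
$$t_j=\min\{j,\lfloor\gamma j+2\log_2w(2^j)\rfloor\}$$
in the last coordinate. Then $r_j\leq n$ and $s_j=t_j-\gamma j=2\log_2w(2^j)+O(1)$.

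In case (b), fix an integer $A>\frac1\theta$. From each interval $(k^2,(k+1)^2]$, $k\geq0$, select the first $\min\{2k+1,\lceil(2k+1)D/n\rceil+A\}$ integers. Let $P_j$ consist of the selected levels up to $j$, in all coordinates. Since $D<n$,
$$r_j\leq n(\sqrt j+1)\quad\text{and}\quad nA\sqrt j-O(1)\leq s_j\lesssim\sqrt j.$$

In both cases $s_j-r_j$ is bounded below and $\sum c_j^p<\infty$.

\subsection{Proof of Theorem~\ref{thm:Psharp}}

\begin{proof}
Put $N_j=\lceil2^{2Dj/p+s_j-r_j}\rceil$. We construct finitely supported probability measures $\lambda_j$, starting from $\lambda_0=\delta_0$, and set $\mu_j=\lambda_j*\pi_{P_j}$. Given $\lambda_{j-1}$, let $\lambda_j'=\lambda_{j-1}*\tau_{P_j\setminus P_{j-1}}$, so that $\mu_{j-1}=\lambda_j'*\pi_{P_j}$.

Divide $\supp\lambda_j'$ into cells. In case (b) there is a single cell. In case (a), two points share a cell if they have the same last $m$ coordinates and lie in the same dyadic cube of side $2^{L-j}$, where $L$ is a large fixed integer. From a cell of mass $a$, draw $\lceil aN_j\rceil$ independent points according to the normalized restriction of $\lambda_j'$, and divide the mass $a$ equally among them. This defines $\lambda_j$. The supports of the $\mu_j$ decrease.

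We claim that the number $M_j$ of atoms of $\lambda_j$ is $O(N_j)$. This is clear in case (b). In case (a), every atom of $\lambda_j'$ comes from an atom of $\lambda_{j-L}$ by a shift of size $O(2^{L-j})$ in the first $n-m$ coordinates and one of at most $2^{t_j-t_{j-L}+1}$ shifts in the last. Counting cells gives $M_j\leq N_j+C2^{t_j-t_{j-L}}M_{j-L}$, so that
$$\frac{M_j}{N_j}\leq1+C2^{(\gamma-2D/p)L}\frac{M_{j-L}}{N_{j-L}}\quad\text{for }j\geq L,$$
with $C$ independent of $L$. The claim follows once $L$ is large. By \eqref{eq:picover} and \eqref{eq:param},
\begin{equation}\label{eq:mucover}
N(\supp\mu_j,2^{-j})\lesssim N_j2^{r_j+nj-|P_j|}\lesssim2^{\alpha j}.
\end{equation}

Let $\Delta_0=\widehat\mu_0$ and $\Delta_i=\widehat\mu_i-\widehat\mu_{i-1}=(\widehat\lambda_i-\widehat{\lambda_i'})\widehat\pi_{P_i}$, and let $\omega_j(\xi)=(1+2^{-j}|\xi|)^{-n-2}$. Each sample at stage $i$ has mass at most $N_i^{-1}$. Taking expectations over that stage, we get from \eqref{eq:moment} and \eqref{eq:piL1} that
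$$\E\|\Delta_i\|_q^q\lesssim_qN_i^{-\frac q2}2^{|P_i|}\quad\text{and}\quad\E\int|\Delta_i|\omega_j\lesssim N_i^{-\frac12}2^{|P_i\cap\mathcal D_j|}\text{ for }j<i.$$
In case (b), $P_i\cap\mathcal D_j=P_j$. In case (a), $|P_i\cap\mathcal D_j|\leq|P_j|+i-j+O(1)$. There, however, $e^{-2\pi ix\cdot\xi}$ varies by only $O(2^{-i}|\xi|)$ on a cell, which improves the second bound by a factor $2^{j-i}$. So in both cases we may replace $|P_i\cap\mathcal D_j|$ by $|P_j|$. By Markov's inequality, we can fix the samples, one stage at a time, so that
\begin{equation}\label{eq:samples}
\|\Delta_i\|_q\lesssim N_i^{-\frac12}2^{\frac{|P_i|}q}\text{ for }q=1,2p,\qquad\int|\Delta_i|\omega_j\lesssim(i-j)^2N_i^{-\frac12}2^{|P_j|}\text{ for }0\leq j<i.
\end{equation}

We next show that $g=\sum|\Delta_i|$ is in $L^p$. Let $g_s$ and $\beta_s$ be the sums of $|\Delta_i|$ and of $c_i$ over the $i$ with $|P_i|=s$. These $c_i$ form a geometric progression of ratio $2^{D\theta/2}$, so $\sum\beta_s^p\lesssim\sum c_i^p<\infty$. Since $N_i^{-1/2}2^{|P_i|/p}\leq c_i$, we have $\|g_s\|_q\lesssim\beta_s2^{s(1/q-1/p)}$ for $q=1,2p$. For $t\in\Z$, the decreasing rearrangement of $g$ therefore satisfies
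$$g^*(2^{t+1})\leq2^{-t}\sum_{s\leq t}\|g_s\|_1+2^{-\frac t{2p}}\sum_{s>t}\|g_s\|_{2p}\lesssim2^{-\frac tp}\sum_s\beta_s2^{-\frac{|t-s|}{2p}}.$$
Young's inequality gives $\sum_t2^tg^*(2^{t+1})^p<\infty$, so $g\in L^p$. Hence $\mu_j$ converges weakly to a probability measure $\mu$ with $\widehat\mu=\sum\Delta_i\in L^p$. Its support satisfies \eqref{eq:cover} by \eqref{eq:mucover}.

Finally, let $2^j\leq R<2^{j+1}$. Lemma~\ref{lem:lower} and \eqref{eq:param} give $W(R)\lesssim2^{-jD(1-1/p)}\int|\widehat\mu|\omega_j$. By \eqref{eq:samples},
$$W(R)\lesssim\sum_{i\geq0}(1+|i-j|)^2\,2^{-D|i-j|/p}\,2^{(r_i-s_i)/2+s_{\min\{i,j\}}}.$$
In case (a), $|s_i-s_j|\leq\varepsilon|i-j|+O_\varepsilon(1)$, so the sum is $O(2^{s_j/2})=O(w(R))$. In case (b), it is $2^{O(1+\sqrt j)}$.
\end{proof}

\section{Measures on regular sets}

If the threshold $p_c$ is nearly attained, then H\"older's inequality is nearly an equality for $F_R$ on the whole range $1\leq q\leq p_c$. For a positive measure, the cases $q=4$ and $q=8$ say that the discretized support is additively nonsmoothing in the sense of Bateman and Katz \cite{BK11}. Such a set has a large part with small doubling, and a regular set has no room for one.

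In this section logarithms are to base two, and $\HH$ and $\II$ denote Shannon entropy and mutual information. The Ruzsa distance is $\dR(X;Y)=\HH(X-Y)-\frac12\HH(X)-\frac12\HH(Y)$, computed with independent copies. It is symmetric and satisfies the triangle inequality. For independent finitely supported variables in an abelian group and an integer $q\geq1$,
\begin{gather}
\HH\Big(X+\sum Y_i\Big)-\HH(X)\leq\sum\big(\HH(X+Y_i)-\HH(X)\big),\label{eq:KV}\\
\HH(X+qY)-\HH(X)\lesssim(1+\log q)\,\dR(X;Y).\label{eq:dilate}
\end{gather}
The first is the Kaimanovich--Vershik inequality, and the second holds with an absolute constant. For these facts see \cite{GGMT}.

\subsection{Nonsmoothing sets}

For a finite nonempty $A\subset\Z^n$, let $r(z)=|A\cap(A-z)|$ and
$$\En_4=\sum_zr(z)^2,\qquad\En_8=\sum_{z_1+z_2+z_3+z_4=0}r(z_1)r(z_2)r(z_3)r(z_4).$$
Define $h$, $\lambda$ and $\delta$ by
\begin{equation}\label{eq:hld}
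h=\log|A|,\qquad\log\En_8=4h+3\lambda,\qquad\log\En_4=2h+\lambda-\delta.
\end{equation}
Then $3\delta=\log(|A|^2\En_8/\En_4^3)\geq0$ by H\"older's inequality. The next lemma is an entropy form of one part of the theorem in \cite{BK11}, and it uses their idea of adding popular differences until a monotone quantity stabilizes. See \cite{BS20,TCE26} for further work on such sets. We include a proof because we need the dependence on $\delta$.

\begin{lemma}\label{lem:BK}
For every integer $M_0\geq1$ there are $A$-valued random variables $a$ and $a'$, conditionally independent given a random variable $Z$, such that
$$\HH(a|Z)=\HH(a'|Z)\geq\lambda-CM_0^2\delta\quad\text{and}\quad\HH(a-a'|Z)-\HH(a|Z)\leq C\Big(M_0^2\delta+\frac h{M_0}\Big),$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
For a random $z\in A-A$, write $\rho(z)=\E\log r(z)$. If $v$ and $v'$ are $A$-valued, then $\HH(v|v'-v)\leq\rho(v'-v)$. Jensen's inequality shows that whenever $\pm z_1\pm z_2\pm z_3\pm z_4=0$ for a fixed choice of signs,
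\begin{equation}\label{eq:Gibbs}
\HH(z_1,z_2,z_3,z_4)+\sum\rho(z_i)\leq4h+3\lambda.
\end{equation}
For $A$-valued $v_0,\ldots,v_s$ with increments $z_i=v_i-v_{i-1}$, define the defect
$$\Delta(v_0,\ldots,v_s)=h+s(h+\lambda)-\HH(v_0,\ldots,v_s)-\sum_{i=1}^s\rho(z_i).$$
For a Markov chain this is at most $\sum\Delta(v_{i-1},v_i)$, because $\HH(v_i)\leq h$. In general,
\begin{gather}
\Delta(v_0,v_2)\leq2\Delta(v_0,v_1,v_2),\label{eq:compose}\\
\HH(v_0|z_1,z_2,z_3)\geq\rho(v_3-v_0)-\Delta(v_0,v_1,v_2,v_3).\label{eq:path}
\end{gather}
Indeed, \eqref{eq:path} is \eqref{eq:Gibbs} with $z_4=v_3-v_0$. For \eqref{eq:compose}, let $z=z_1+z_2$ and apply \eqref{eq:Gibbs} to two copies of $(z_1,z_2)$ that are conditionally independent given $z$. Their joint entropy is
$$2\HH(z_1,z_2)-\HH(z)\geq2\HH(v_0,v_1,v_2)-2\HH(v_0|z)-\HH(z).$$
Hence $2h+\lambda-2\Delta(v_0,v_1,v_2)\leq\HH(z)+2\HH(v_0|z)\leq\HH(v_0,v_2)+\rho(z)$, which is \eqref{eq:compose}.

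Let $(a_i)_{i\in\Z}$ be the stationary reversible Markov chain on $A$ with $\PP(a_0=v,a_1=v')=r(v'-v)/\En_4$. Then $\HH(a_0,a_1)+\rho(a_1-a_0)=\log\En_4$, so $\Delta(a_0,a_1)=\delta$. Repeated halving with \eqref{eq:compose} gives $\Delta(a_0,a_M)\leq4M^2\delta$ for all $M\geq1$. The numbers $I_M=\II(a_0;a_M)$ are nonincreasing and lie in $[0,h]$, so we can fix $1\leq M\leq M_0$ with $I_M-I_{M+2}\leq2h/M_0$.

Put $a=a_0$, $b=a_M$, $y=a_{-1}-a_0$ and $y'=a_{M+1}-a_M$. Given $y$, the point $a$ is uniform on $A\cap(A-y)$. If $\tilde a$ is a fresh uniform point of this set, then $(a,\tilde a,y)$ is uniform on its $\En_4$ possible values, so $(a,\tilde a)$ has the law of $(a_0,a_1)$. Define $\tilde b$ from $y'$ in the same way. Then $(\tilde a,\tilde b)$ has the law of $(a_{-1},a_{M+1})$, and the data processing inequality gives $\II(y;y')\geq I_{M+2}$.

Let $(a',b')$ be a conditionally independent copy of $(a,b)$ given $(y,y')$, and put $Z=(y,y',b-a,b'-a')$. Then $a$ and $a'$ are independent given $Z$, and $\HH(a'|Z)=\HH(a|Z)=\HH(a|y,y',b-a)$. Apply \eqref{eq:path} to the chain $a_{-1},a_0,a_M,a_{M+1}$, and then use the bound for $\Delta(a_{-1},a_{M+1})$. This gives
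\begin{equation}\label{eq:BKlower}
\HH(a|Z)\geq\rho(a_{M+1}-a_{-1})-O(M^2\delta)\geq\lambda+I_{M+2}-O(M^2\delta).
\end{equation}

For the upper bound, let $x=a'-a$ and $x'=b'-b$. Since $2\HH(a,y)-\HH(y)=\log\En_4$, the tuple $T=(a,b,a',b',y,y')$ has entropy
$$\HH(T)=2\HH(a,b,y,y')-\HH(y,y')=2\log\En_4-2I_M+\II(y;y').$$
Given $(x,x')$, it is determined by the points $a,a+y\in A\cap(A-x)$ and $b,b+y'\in A\cap(A-x')$. Thus $\HH(T)\leq\HH(x,x')+2\rho(x)+2\rho(x')$. Applying \eqref{eq:Gibbs} to two copies of $(x,x')$ that are conditionally independent given $x-x'$, we get $\HH(T)+\HH(x|x-x')\leq\log\En_8$. Since $Z$ determines $x-x'$,
$$\HH(a-a'|Z)\leq\HH(x|x-x')\leq\lambda+2\delta+2I_M-I_{M+2}.$$
Subtracting \eqref{eq:BKlower} completes the proof.
\end{proof}

\subsection{Small doubling inside a regular set}

Suppose that $A\subset\Z^n\cap[0,2^k)^n$ and that, for some $K_0\geq2$,
\begin{equation}\label{eq:reg}
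N(A\cap B(x,r'),r)\leq K_0(r'/r)^\beta\quad\text{for all }x\text{ and }1\leq r\leq r'.
\end{equation}
That regularity in a fractional dimension limits additive structure is known from \cite{DZ16,CT21}, and from the inverse theorems of Hochman \cite{Ho14} and Shmerkin \cite{Sh23}. We need a version with polynomial dependence on $\log K_0$. The proof combines Hochman's decomposition of entropy into scales with a Fourier argument of Hal\'asz type.

\begin{lemma}\label{lem:scales}
Let $1\leq m\leq n$ be an integer, $m-1\leq\beta<m$ and $\varepsilon>0$. There is $C=C(n,\beta,\varepsilon)$ such that, if \eqref{eq:reg} holds and $k\geq C\log K_0$, then every $A$-valued random variable $X$ satisfies
$$\HH(X)\leq(m-1+\varepsilon)k+C(\log K_0)^2\,\dR(X;X).$$
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $n$. Fix $0<\eta<1$ and an integer $\ell\geq1$, and let $L=\lceil2n\ell/\eta\rceil$. Let $X_1,\ldots,X_L$ be copies of $X$, and let $t_1,\ldots,t_L$ be uniform on $[1,2)\cap2^{-\ell-n}\Z$, all independent. Put $t=(t_i)$ and $Y=\sum t_iX_i$. Multiply $Y$ by $2^{\ell+n}$ and add a further independent copy of $X$, which cannot decrease entropy. Then \eqref{eq:KV} and \eqref{eq:dilate} give
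\begin{equation}\label{eq:Yupper}
\HH(Y|t)\leq\HH(X)+O(L\ell)\,\dR(X;X).
\end{equation}

Write $[x]_j=\lfloor2^{-j\ell}x\rfloor$, taken coordinatewise, and $J=\lceil k/\ell\rceil$. Then $\HH(X)=\sum_{0\leq j<J}h_j$, where $h_j=\HH([X]_j|[X]_{j+1})$. Let $\mathcal F_j=(t,[X_1]_{j+1},\ldots,[X_L]_{j+1})$. Given $\mathcal F_j$, the variable $[Y]_{j+1}$ takes at most $(2L+1)^n$ values, so the chain rule gives
\begin{equation}\label{eq:Ylower}
\HH(Y|t)\geq\sum_{0\leq j<J}\big(\HH([Y]_j|\mathcal F_j)-O(\log L)\big).
\end{equation}

Fix $j$. Let $X'$ be a conditionally independent copy of $X$ given $[X]_{j+1}$, and let $\zeta=2^{-j\ell}(X-X')$, so that $|\zeta|_\infty\leq2^\ell$. The compact set
$$\Omega=\{\xi\in[-1,1]^n:\PP(|\xi\cdot\zeta|>1)\leq\eta\}$$
contains the cube $|\xi|_\infty\leq2^{-\ell}/n$. Summing a geometric series shows that $|\E e^{2\pi it_1s}|\leq\frac12$ for $1\leq|s|\leq n2^\ell$. Hence $|\E e^{2\pi it_1\xi\cdot\zeta}|\leq1-\frac\eta2$ on $[-1,1]^n\setminus\Omega$. Entropy is at least minus the logarithm of the collision probability. With independent copies $\zeta_i$ of $\zeta$, Esseen's concentration inequality therefore gives
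\begin{equation}\label{eq:Esseen}
2^{-\HH([Y]_j|\mathcal F_j)}\leq\PP\Big(\Big|\sum t_i\zeta_i\Big|_\infty\leq1\Big)\lesssim\int_{[-1,1]^n}|\E e^{2\pi it_1\xi\cdot\zeta}|^Ld\xi\lesssim|\Omega|+2^{-n\ell}\lesssim|\Omega|.
\end{equation}

Choose $\xi_1,\ldots,\xi_n\in\Omega$ with determinant of maximal modulus, and let $\Gamma=\{x:|x\cdot\xi_i|\leq1\text{ for all }i\}$. Then $\PP(\zeta\notin\Gamma)\leq n\eta$. By Cramer's rule, every point of $\Omega$ is a combination of the $\xi_i$ with coefficients in $[-1,1]$. Thus $|\Gamma|\lesssim|\Omega|^{-1}$ and $\Gamma$ has diameter $O(2^\ell)$. It also contains $B(0,n^{-1/2})$. By John's theorem, $\Gamma$ lies in a box with sides
$$2^\ell\gtrsim s_1\geq\cdots\geq s_n\geq1,\qquad s_1\cdots s_n\lesssim|\Omega|^{-1}.$$
Cover this box by $O(\prod_{i<m}s_i/s_m)$ balls of radius $s_m$ and apply \eqref{eq:reg}. Given $X'$ and the event $\zeta\in\Gamma$, the number of possible values of $[X]_j$ is at most a constant times
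$$K_0s_m^\beta\prod_{i<m}\frac{s_i}{s_m}\lesssim K_0\min\big\{|\Omega|^{-1}s_m^{\beta-m},\,2^{(m-1)\ell}s_m\big\}.$$
Off this event there are at most $2^{n\ell}$ values. Since $h_j=\HH([X]_j|X')$, we conclude that, up to errors $O(\eta\ell+\log K_0)$,
$$h_j\leq\log|\Omega|^{-1}-(m-\beta)\log s_m\quad\text{and}\quad h_j\leq(m-1)\ell+\log s_m.$$
Eliminating $s_m$ and using \eqref{eq:Esseen}, we obtain
$$\HH([Y]_j|\mathcal F_j)\geq h_j+(m-\beta)\big(h_j-(m-1)\ell\big)-O(\eta\ell+\log K_0).$$
Insert this in \eqref{eq:Ylower} and compare with \eqref{eq:Yupper}. The result is
$$(m-\beta)\big(\HH(X)-(m-1)(k+\ell)\big)\lesssim\frac{\ell^2}\eta\dR(X;X)+\Big(\eta+\frac{\log(K_0L)}\ell\Big)(k+\ell).$$
Take $\eta$ small, and then $\ell=\lceil C'\log K_0\rceil$ with $C'$ large, both in terms of $n$, $\beta$ and $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

\begin{proof}
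Translations and dilations change $R$ and the ratio only by constant factors. We may therefore assume that $\mu$ is a probability measure and $E\subset[0,1)^n$. Let $m=\lceil2\kappa\rceil$, let $R$ be large, and put $k=\lceil\log R\rceil$. Let $K\geq2$ be an upper bound for both $W(R)$ and $\|F_R\|_p$.

By H\"older's inequality and \eqref{eq:param}, $\|F_R\|_2\leq(W(R)R^{D/2})^\theta\|F_R\|_p\leq K^2R^{(n-\alpha)/2}$. Hence $\|F_R\|_1\leq K^3R^{D(1-1/p)}$, and interpolation gives
\begin{equation}\label{eq:flat}
\|F_R\|_q\leq K^3R^{D(1/q-1/p)}\quad\text{for }1\leq q\leq p.
\end{equation}
Let $A\subset\Z^n$ be any set for which the cubes $R^{-1}(a+[0,1)^n)$, $a\in A$, have total mass at least $\frac12$ and individual masses $\gtrsim k^{-1}R^{-\alpha}$. By \eqref{eq:cover}, such sets exist and satisfy $|A|\lesssim R^\alpha$.

We estimate the energies of $A$. Since $\mu$ is positive, \eqref{eq:cubes} applied to $\mu^{*4}$ gives
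$$R^n(k^{-1}R^{-\alpha})^8\En_8\lesssim\|(\mu*\psi_{1/R})^{*4}\|_2^2=\|F_R\|_8^8.$$
Next let $\varphi(x)=\sum_{a\in A}\mathbf 1_{[-1,2]^n}(Rx-a)$. Then $\|\widehat\varphi\|_4^4=\|\varphi*\varphi\|_2^2\lesssim R^{-3n}\En_4$, while
$$\frac12\leq\int\varphi\cdot(\mu*\psi_{1/R})\leq\|\widehat\varphi\|_4\|F_R\|_{4/3}.$$
Because $p\geq8$, we may use \eqref{eq:flat} with $q=8$ and $q=\frac43$. This yields
$$\En_8\lesssim k^8K^{24}R^{4\alpha+6\kappa}\quad\text{and}\quad\En_4\gtrsim K^{-12}R^{2\alpha+2\kappa}.$$
In the notation \eqref{eq:hld}, we have $h\leq nk$, $\delta=O(\log(Kk))$ and $\lambda\geq2\kappa k-O(\log(Kk))$.

Suppose that $A$ satisfies \eqref{eq:reg} with $m-1\leq\beta<m$. We claim that
\begin{equation}\label{eq:final}
k\leq C(\log K_0)^6\log(Kk),\qquad C=C(n,\beta,\kappa).
\end{equation}
We may assume that $k$ exceeds a large multiple of $\log K_0$. Take $a$, $a'$ and $Z$ from Lemma~\ref{lem:BK}. For each value of $Z$, let $X$ and $X'$ have the conditional laws of $a$ and $a'$, so that $\dR(X;X)\leq2\dR(X;X')$. Apply Lemma~\ref{lem:scales} to $X$ with $\varepsilon_0=\frac12(2\kappa-m+1)>0$ in place of $\varepsilon$, and average over $Z$. We get
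$$\varepsilon_0k\lesssim(\log K_0)^2\Big(M_0^2\log(Kk)+\frac k{M_0}\Big).$$
Choosing $M_0$ to be a large multiple of $(\log K_0)^2$ proves \eqref{eq:final}.

For (a), fix $\beta\in[m-1,m)$ with $\beta>\dim_AE$. Every point of $A$ is within distance $\sqrt n$ of $RE$, so \eqref{eq:reg} holds with $K_0$ depending only on $E$ and $\beta$. Since $\widehat\mu$ is bounded, it suffices to rule out $\widehat\mu\in L^{p+\varepsilon}$. In that case H\"older's inequality gives $\|F_R\|_p\lesssim R^{n\varepsilon}$, and $\overline\kappa(\mu)\geq\kappa$ gives $W(R)\leq R^\varepsilon$ for arbitrarily large $R$. For those $R$ we may take $K=R^{2n\varepsilon}$, which contradicts \eqref{eq:final} if $\varepsilon$ is small.

For (b), it suffices to consider $R=2^k$. Put $K=2+\|\widehat\mu\|_p+\sup_{1\leq\rho\leq R}W(\rho)$. For $0\leq j\leq k$, the dyadic cubes $I$ of side $2^{-j}$ satisfy
$$\sum_I\mu(I)^2\lesssim2^{-jn}\|F_{2^j}\|_2^2\leq K^42^{-j\alpha}.$$
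Call such a cube bad unless
$$(C_1k)^{-1}2^{-j\alpha}\leq\mu(I)\leq C_1kK^42^{-j\alpha}.$$
By \eqref{eq:cover} and Chebyshev's inequality, the bad cubes of all these levels have total mass at most $\frac12$ if $C_1$ is a large constant. Let $A$ correspond to the cubes of side $2^{-k}$ that lie in no bad cube. Comparing masses at two levels shows that \eqref{eq:reg} holds with $\beta=\alpha$ and $K_0=O(k^2K^4)$. Now \eqref{eq:final} gives $k\lesssim(\log(Kk))^7$, so $\log K\gtrsim k^{1/7}$.
\end{proof}

\begin{remark}
Two questions remain open. When $[2\kappa,\alpha)$ contains no integer, we do not know exactly how slowly $w$ may grow in Theorem~\ref{thm:Psharp}. In the range of Theorem~\ref{thm:regular}(b), the threshold lies between $\exp(c(\log R)^{1/7})$ and $\exp(C(\log R)^{1/2})$. We also do not know whether Theorem~\ref{thm:regular} holds for complex measures or for $p_c<8$. Both hypotheses were used to bound $\En_8$.
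\end{remark}

\end{document}
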